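\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Nearly Sasakian geometry in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of nearly Sasakian manifolds with metric of arbitrary signature. In dimension greater than five, we prove that a nearly Sasakian structure is equivalent to a Sasakian structure together with a parallel isotropic $3$-form on its cone. As a consequence, the Riemannian theorem that such manifolds are Sasakian holds in signature $(2p+1,2q)$ if and only if $p\leq1$ or $q\leq2$. In every other signature, starting from dimension $11$, there are complete counterexamples. For compact manifolds we prove that the theorem holds in all signatures. In dimension five, a non-Sasakian nearly Sasakian structure comes from a Sasaki-Einstein or a para-Sasaki-Einstein structure, or else it is Ricci-flat and is locally given by a solution of one second order equation. The last family contains compact examples, and it consists of the only nearly Sasakian structures which are not contact. Finally, we realize every nearly Sasakian manifold as a totally umbilical hypersurface of a nearly K\"ahler manifold.
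\end{abstract}

\maketitle

\section{Introduction}

Blair, Showers and Yano \cite{BSY} called an almost contact metric manifold $(M,\phi,\xi,\eta,g)$ \emph{nearly Sasakian} if its Levi-Civita connection satisfies
\begin{equation}\label{main}
(\nabla_X\phi)X=g(X,X)\xi-\eta(X)X
\end{equation}
for all vector fields $X$. The definition is modelled on that of nearly K\"ahler manifolds, and the basic example is a totally umbilical $5$-sphere in the nearly K\"ahler sphere $S^6$. The geometry is governed by the tensor field $h$ given by
\[\nabla\xi=-\phi+h,\]
which is identically zero exactly for Sasakian structures.

For positive definite metrics the picture is complete. Olszak \cite{Ol1,Ol2} showed that $M$ has dimension $5$ if $h^2$ is a non-zero constant multiple of $I-\eta\otimes\xi$, and that the non-Sasakian examples of dimension $5$ are Einstein. The structure theorem of Cappelletti-Montano and Dileo \cite[Theorem 1.1]{CD} says that the eigendistributions of $h^2$ give rise to totally geodesic foliations, with leaves which are Sasakian or $5$-dimensional nearly Sasakian. They deduced that $\eta$ is a contact form, and they described the $5$-dimensional case by Sasaki-Einstein $SU(2)$-structures. Building on this, De Nicola, Dileo and Yudin \cite{DDY} proved that in dimension greater than $5$ all nearly Sasakian manifolds are Sasakian.

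Cappelletti-Montano, De Nicola, Dileo and Yudin \cite{CDDY} then examined the role of the positivity of $g$. They extended the basic identities to pseudo-Riemannian metrics and showed that the characteristic polynomial of $(\nabla\xi)^2$ is still constant. Positivity enters their proof of the theorem of \cite{DDY} in showing that $\eta$ is contact and in diagonalizing $(\nabla\xi)^2$. As far as we know, it has remained open whether these results hold for indefinite metrics, and what should replace them otherwise. The following theorem settles the question.

Let us call a $3$-form $\Psi$ on a pseudo-K\"ahler manifold \emph{isotropic} if it is of type $(3,0)+(0,3)$ and the vectors dual to the $1$-forms $\Psi(V,W,\cdot)$ span a totally isotropic subspace at each point. For a skew-symmetric endomorphism $F$ we write $\omega_F=g(F\cdot,\cdot)$.

\begin{theorem}\label{structure}
Let $(M,\phi,\xi,\eta,g)$ be a nearly Sasakian manifold with metric of arbitrary signature. Then
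\[h^2=\mu(I-\eta\otimes\xi)\]
for a real constant $\mu$. Moreover,
\begin{enumerate}
\item[a)] if $\mu\neq0$, then $\dim M=5$ and $\Ric=4(1-\mu)g$;
\item[b)] if $\mu=0$, then $(\phi-h,\xi,\eta,g)$ is Sasakian and $\Psi=\frac13d(r^3\omega_h)$ is a parallel isotropic $3$-form on its cone $(M\times\R_+,dr^2+r^2g)$. Every pair consisting of a Sasakian structure and such a form arises from exactly one nearly Sasakian structure with $\mu=0$;
\item[c)] if $M$ is compact and $\dim M\ne5$, then $M$ is Sasakian.
\end{enumerate}
Furthermore, in dimension greater than $5$, non-Sasakian nearly Sasakian manifolds of signature $(2p+1,2q)$ exist if and only if $p\geq2$ and $q\geq3$. In that case there are geodesically complete, simply connected examples.
\end{theorem}

Thus the theorem of \cite{DDY} holds in every signature in dimensions $7$ and $9$, and it fails for suitable signatures in every odd dimension from $11$ on. The proof does not use eigendistributions or the contact condition. Its main step is an integrability condition which forces $h^2$ to be scalar on $\ker(\eta)$, and so excludes at once distinct eigenvalues, non-real eigenvalues and Jordan blocks. This is done in Section \ref{transverse}. Sections \ref{cones} and \ref{compactsection} treat the case $\mu=0$. Constant isotropic $3$-forms were used by Cort\'es and Sch\"afer \cite{CoSc} to classify flat nearly pseudo-K\"ahler manifolds, and our simplest examples are pseudo-spheres in their spaces.

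In Section \ref{five} we extend the $5$-dimensional results of \cite{CD}. The structures with $\mu<1$, $\mu\ne0$, are deformations of Sasaki-Einstein structures, and those with $\mu>1$ are deformations of para-Sasaki-Einstein structures. The value $\mu=1$ has no Riemannian analogue, and it is the only one for which $\eta$ is not a contact form. We find a local normal form for this case, together with compact examples. In the last section we show that every nearly Sasakian manifold is obtained in the same way as the original example of \cite{BSY}, as a totally umbilical hypersurface of a nearly K\"ahler manifold.

\medskip

Manifolds are smooth, connected and without boundary. The words metric, Sasakian, K\"ahler and so on refer to arbitrary signature. Our conventions are $u\wedge v=u\otimes v-v\otimes u$, $u\odot v=u\otimes v+v\otimes u$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

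\section{Preliminaries}

An \emph{almost contact metric structure} on $M^{2n+1}$, $n\geq1$, consists of a pseudo-Riemannian metric $g$, a vector field $\xi$ with $g(\xi,\xi)=1$, the $1$-form $\eta=g(\xi,\cdot)$, and a skew-symmetric endomorphism $\phi$ such that
\[\phi\xi=0,\qquad \phi^2=-\pi,\qquad\text{where }\pi:=I-\eta\otimes\xi .\]
Here $\pi$ is the orthogonal projection onto $\D:=\ker(\eta)$. The metric has $2p+1$ positive and $2q$ negative squares, with $p+q=n$. The structure is \emph{nearly Sasakian} if \eqref{main} holds, and \emph{Sasakian} if
\[(\nabla_X\phi)Y=g(X,Y)\xi-\eta(Y)X.\]
In the latter case $\nabla\xi=-\phi$. Nothing is lost by taking $\xi$ spacelike, because the equation $(\nabla_X\phi)X=g(X,X)\xi-g(X,\xi)X$ is invariant under $(g,\phi)\mapsto(-g,-\phi)$.

We identify endomorphisms and forms on $\D$ with their extensions by zero on $\xi$. Given a $3$-form $\psi$, we define skew-symmetric endomorphisms $\psi_X$ by $g(\psi_XY,Z)=\psi(X,Y,Z)$. A skew-symmetric endomorphism field $F$ is called \emph{Killing} if $(\nabla_XF)X=0$ for all $X$. This amounts to $\nabla_XF=\frac13(d\omega_F)_X$.

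A covariant tensor $T$ is \emph{$F$-pure} if $T(X_1,\dots,FX_i,\dots,X_m)$ does not depend on $i$. If $F$ is skew-symmetric, a $3$-form $\psi$ is $F$-pure if and only if every $\psi_X$ anticommutes with $F$. For a complex structure $J$, the $J$-pure $3$-forms are those of type $(3,0)+(0,3)$.

On a nearly Sasakian manifold we put
\[A:=\nabla\xi,\qquad h:=A+\phi,\qquad k:=\phi h .\]
The next lemma collects known facts (cf. \cite{BSY,CD,CDDY}). We include the proof to make clear that the signature plays no role.

\begin{lemma}\label{basic}
The endomorphisms $A$, $h$, $k$ are skew-symmetric and vanish on $\xi$. In particular $\xi$ is a Killing vector field and $d\eta=2\omega_A$. Moreover $h\phi=-\phi h$, the endomorphism $k$ is Killing, and
\begin{gather}
\phi A=\pi+k,\qquad A\phi=\pi-k,\qquad A^2=h^2-\pi,\label{algebra}\\
\nabla_\xi\phi=k,\qquad \Lie_\xi\phi=3k.\label{alongxi}
\end{gather}
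\end{lemma}
\begin{proof}
We have $\eta\circ A=0$ and $(\nabla_X\phi)\xi=-\phi AX$. So \eqref{main} with $X=\xi$ gives $A\xi=0$. Polarizing \eqref{main} we get $(\nabla_\xi\phi)X+(\nabla_X\phi)\xi=-\pi X$, that is, $\nabla_\xi\phi=\phi A-\pi=k$. Hence $k$ is skew-symmetric, and differentiating $\phi^2=-\pi$ along $\xi$ shows that it anticommutes with $\phi$. The same two properties follow for $h=-\phi k$. Thus $A$ is skew-symmetric and \eqref{algebra} holds. Next, $\Lie_\xi\phi=\nabla_\xi\phi+[\phi,A]=3k$. Finally, the flow of $\xi$ preserves $g$, $\xi$, $\eta$ and $\nabla$, so the Lie derivative of \eqref{main} along $\xi$ is $3(\nabla_Xk)X=0$.
\end{proof}

Any unit Killing vector field $\xi$ determines a metric connection $\bar\nabla$ on the bundle $\D$ by
\[\bar\nabla_XY=\pi\nabla_XY,\qquad \bar\nabla_\xi Y=[\xi,Y],\qquad X,Y\in\Gamma(\D).\]
It is the pull-back of the Levi-Civita connection of the local leaf spaces of $\xi$. In particular its curvature $\bar R$, restricted to $\D$, has the symmetries of a Riemannian curvature tensor. For an endomorphism $F$ of $\D$ we have $\bar\nabla_\xi F=\Lie_\xi F$ and $(\bar\nabla_XF)Y=\pi(\nabla_XF)Y$ for $X,Y\in\D$.

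The \emph{cone} over $M$ is $\hat M=M\times\R_+$ with the metric $\hat g=dr^2+r^2g$. Setting $E=r\partial_r$, its Levi-Civita connection is determined by
\begin{equation}\label{coneconnection}
\hat\nabla E=I,\qquad \hat\nabla_XY=\nabla_XY-g(X,Y)E,\qquad X,Y\in\mathfrak X(M).
\end{equation}
It follows that $\hat R(\cdot,\cdot)E=0$. It also follows that an almost contact metric structure $(\phi_0,\xi,\eta,g)$ is Sasakian if and only if the almost complex structure
\begin{equation}\label{J}
JX=\phi_0X+\eta(X)E,\qquad JE=-\xi
\end{equation}
is parallel.

\section{The transverse structure of a nearly Sasakian manifold}\label{transverse}

In this section $M$ is a nearly Sasakian manifold, and our aim is to prove that $h^2$ is scalar on $\D$. For $X\in\D$ put $\tau_X:=\bar\nabla_X\phi$. By \eqref{main} we have $\tau_XX=0$, so that $\tau(X,Y,Z):=g(\tau_XY,Z)$ is a $3$-form on $\D$.

We begin with a short proof of a formula of Olszak \cite{Ol1}, which was extended to indefinite metrics in \cite{CDDY}.

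\begin{proposition}\label{Aparallel}
We have $\bar\nabla A=0$ and, for all vector fields $X,Y$,
\begin{equation}\label{nablaA}
(\nabla_XA)Y=g(A^2X,Y)\xi-\eta(Y)A^2X .
\end{equation}
In particular, $M$ is Sasakian if and only if $h\equiv0$.
\end{proposition}
\begin{proof}
Let $X,Y,Z\in\D$. Since $k=\pi-A\phi$ is Killing and $\tau_XX=0$, we have $(\bar\nabla_XA)\phi X=0$. Replacing $X$ by $\phi X$, we see that
\[\sigma(X,Y,Z):=g((\bar\nabla_{\phi X}A)Y,Z)\]
is a $3$-form on $\D$. The equation $d\omega_A=0$ gives
\[\sigma(\phi X,Y,Z)+\sigma(X,\phi Y,Z)+\sigma(X,Y,\phi Z)=0.\]
Evaluate this on eigenvectors of $\phi$ in $\D\otimes\C$. A sum of three numbers $\pm i$ is never zero, so $\sigma=0$. Since $\xi$ is Killing, we also have $\bar\nabla_\xi A=\Lie_\xi A=0$ and $\nabla_\xi A=\Lie_\xi A+[A,A]=0$. The remaining components of \eqref{nablaA} follow from $(\nabla_XA)\xi=-A^2X$ and the skew-symmetry of $\nabla_XA$. If $h\equiv0$, then $A=-\phi$ and \eqref{nablaA} is the Sasakian condition.
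\end{proof}

\begin{lemma}\label{tau}
The form $\tau$ is pure with respect to $\phi$, $A$ and $h$, and $\tau_{kX}=0$ for all $X$. Moreover,
\begin{equation}\label{dtau}
d\tau=-2\,\omega_A\wedge\omega_k\quad\text{on }\D.
\end{equation}
\end{lemma}
\begin{proof}
Applying $\bar\nabla_X$ to $\phi^2=-\pi$ and to $\phi A+A\phi=2\pi$, we find that $\tau_X$ anticommutes with $\phi$ and $A$, hence with $h$. Therefore
\[\tau(\phi hX,Y,Z)=\tau(hX,\phi Y,Z)=\tau(X,\phi Y,hZ)=\tau(\phi X,Y,hZ)=\tau(h\phi X,Y,Z),\]
and $h\phi=-\phi h$ gives $\tau_{kX}=0$. Next, by \eqref{main} the tensor
\[\psi(X,Y,Z):=g((\nabla_X\phi)Y,Z)-g(X,Y)\eta(Z)+g(X,Z)\eta(Y)\]
is a $3$-form on $M$. Taking the cyclic sum and using \eqref{alongxi}, we get
\begin{equation}\label{dphi}
\tfrac13\,d\omega_\phi=\psi=\tau+\eta\wedge\omega_k .
\end{equation}
Equation \eqref{dtau} is the restriction of $d\psi=0$ to $\D$.
\end{proof}

In the Riemannian case the form $\tau$ vanishes, and the argument of \cite{DDY} rests on this. It need not vanish for indefinite metrics, so we study its covariant derivative instead. The following algebraic lemma will be used twice.

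\begin{lemma}\label{shift}
Let $F$ be an endomorphism of a real vector space $\mathcal V$, and let $U\in \mathcal V^*\otimes\Lambda^3\mathcal V^*$ be such that each $3$-form $U(X;\cdot,\cdot,\cdot)$ is $F$-pure. Assume that
\[Q(X,Y):=U(X;Y,\cdot,\cdot)-U(Y;X,\cdot,\cdot)\]
satisfies $Q(FX,Y)+Q(X,FY)=0$. Then $U(FX;Y,Z,W)=-U(X;FY,Z,W)$.
\end{lemma}
\begin{proof}
The tensor $U(FX;Y,Z,W)+U(X;FY,Z,W)$ is skew-symmetric in $Y,Z$ by purity, and it is symmetric in $X,Y$ by the assumption on $Q$. A tensor with these two symmetries is zero.
\end{proof}

\begin{proposition}\label{pure}
The $4$-form $\omega_A\wedge\omega_k$ on $\D$ is $A^2$-pure.
\end{proposition}
\begin{proof}
Put $U(X;Y,Z,W)=(\bar\nabla_X\tau)(Y,Z,W)$, with all arguments in $\D$. Since $\tau$ is $A$-pure and $\bar\nabla A=0$, each $\bar\nabla_X\tau$ is $A$-pure. For $X,Y\in\Gamma(\D)$ we have
\[[X,Y]=\bar\nabla_XY-\bar\nabla_YX-2\omega_A(X,Y)\xi .\]
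As $\bar\nabla_\xi\phi=3k$, the Ricci identity for $\phi$ reads
\begin{equation}\label{ricci}
(\bar\nabla_X\tau)_Y-(\bar\nabla_Y\tau)_X=[\bar R(X,Y),\phi]-6\,\omega_A(X,Y)\,k .
\end{equation}
The curvature endomorphisms of $\bar\nabla$ commute with $A$. By the pair symmetry of $\bar R$, this means that $\bar R(AX,Y)+\bar R(X,AY)=0$. Clearly also $\omega_A(AX,Y)+\omega_A(X,AY)=0$. So Lemma \ref{shift} applies with $F=A$, and it yields
\[U(A^2X;Y,Z,W)=-U(AX;AY,Z,W)=U(X;A^2Y,Z,W).\]
Hence $U$ is $A^2$-pure in all four arguments. The same then holds for its alternation, which is the restriction of $d\tau$ to $\D$. We conclude by \eqref{dtau}.
\end{proof}

\begin{theorem}\label{scalar}
On any nearly Sasakian manifold, $h^2=\mu\pi$ for a real constant $\mu$. If $\mu\neq0$, then $\tau=0$ and $\dim M=5$.
\end{theorem}
\begin{proof}
We work on $\D$ at a fixed point. The symmetric operator $P:=A^2=h^2-I$ commutes with $\phi$, $A$ and $k$, so $PA$ and $Pk$ are skew-symmetric. By Proposition \ref{pure}, the $2$-form $(\omega_A\wedge\omega_k)(X,PX,\cdot,\cdot)$ equals its own opposite, and therefore vanishes. Since $\omega_A(X,PX)=\omega_k(X,PX)=0$, this says that
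\[(PAX)^\flat\wedge(kX)^\flat-(AX)^\flat\wedge(PkX)^\flat=0 .\]
Equivalently, the tensor
\[\Theta:=\omega_{PA}\otimes\omega_k-\omega_k\otimes\omega_{PA}-\omega_A\otimes\omega_{Pk}+\omega_{Pk}\otimes\omega_A\]
satisfies $\Theta(X,Y,X,Z)=0$. Being also skew-symmetric in the first two and in the last two arguments, $\Theta$ is a $4$-form. So it is unchanged when the two pairs of arguments are exchanged. By its definition, however, it changes sign. Hence $\Theta=0$, that is,
\[PA\otimes k-k\otimes PA-A\otimes Pk+Pk\otimes A=0\quad\text{in }\mathrm{End}(\D)\otimes\mathrm{End}(\D).\]
Apply the linear map $F\mapsto F\phi+\phi F$ to the first factor. It annihilates $k$ and $Pk$, and by \eqref{algebra} it sends $A$ to $2I$ and $PA$ to $2P$. We obtain
\[P\otimes k=I\otimes Pk .\]
If $k\neq0$, it follows that $P$, and hence $h^2$, is a multiple of the identity of $\D$. If $k=0$, then $h=0$ and the same is true. Thus $h^2=\mu\pi$ on $M$ for a function $\mu$. This function is constant, because $\tr(A^2)=2n(\mu-1)$ and $\bar\nabla A=0$.

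Now let $\mu\neq0$; here we finish as in \cite{DDY}. The operator $k$ is invertible on $\D$, so Lemma \ref{tau} gives $\tau=0$ and $\omega_A\wedge\omega_k=0$. The form $\omega_k$ is non-degenerate on $\D$, and $\omega_A\neq0$ since $\phi A+A\phi=2\pi$. In dimension at least $6$, the exterior product with a non-degenerate $2$-form is injective on $2$-forms. Hence $n\leq2$. For $n=1$ the skew-symmetric operator $h$ would be a multiple of $\phi$ anticommuting with $\phi$, hence zero. So $n=2$.
\end{proof}

Since $d\eta=2\omega_A$ and $A^2=(\mu-1)\pi$, we deduce the following.

\begin{corollary}\label{contact}
The form $\eta$ is a contact form if and only if $\mu\neq1$. In particular, it is a contact form whenever $\dim M\neq5$.
\end{corollary}

\section{Nearly Sasakian manifolds and parallel $3$-forms}\label{cones}

We turn to the case $h^2=0$. The \emph{support} of a $3$-form $\Psi$ is the span of the vectors $\Psi_VW$. On a K\"ahler manifold, $\Psi$ is isotropic if and only if
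\begin{equation}\label{isotropic}
\Psi_VJ=-J\Psi_V,\qquad \Psi_V\Psi_W=0
\end{equation}
for all $V,W$. These are the algebraic conditions studied in \cite{CoSc}.

We shall lift Killing forms to the cone as in Semmelmann's work \cite{Se}. For a skew-symmetric endomorphism field $F$ on $M$, define $\hat F$ on $\hat M$ by $\hat FX=rFX$ and $\hat FE=0$. Its $2$-form with respect to $\hat g$ is $r^3\omega_F$. From \eqref{coneconnection} we get
\[(\hat\nabla_X\hat F)Y=r(\nabla_XF)Y+r\omega_F(X,Y)E,\qquad (\hat\nabla_X\hat F)E=-\hat FX,\qquad\hat\nabla_E\hat F=\hat F .\]
Therefore $\hat F$ is Killing if and only if $F$ is Killing.

\begin{theorem}\label{correspondence}
Nearly Sasakian structures $(\phi,\xi,\eta,g)$ with $h^2=0$ correspond bijectively to pairs formed by a Sasakian structure $(\phi_0,\xi,\eta,g)$ and a parallel isotropic $3$-form $\Psi$ on its cone. The correspondence is given by
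\[\phi=\phi_0+h,\qquad\Psi=\tfrac13\,d(r^3\omega_h),\qquad \hat h=\Psi_E .\]
The structure $(\phi,\xi,\eta,g)$ is Sasakian if and only if $\Psi=0$.
\end{theorem}
\begin{proof}
Let $(\phi,\xi,\eta,g)$ be nearly Sasakian with $h^2=0$, and put $\phi_0=\phi-h=-A$. Then $\phi_0^2=-\pi$ by \eqref{algebra}, and \eqref{nablaA} says that $(\phi_0,\xi,\eta,g)$ is Sasakian. Let $J$ be the parallel complex structure \eqref{J}. Since $\phi$ and $\phi_0$ both satisfy \eqref{main}, their difference $h$ is Killing. So $\hat h$ is Killing, and
\[\hat\nabla_V\hat h=\Psi_V,\qquad \Psi_E=\hat h,\qquad d\Psi=0 .\]
We have $h\phi_0+\phi_0h=-2h^2=0$ and $h\xi=0$. Hence $\hat h$ anticommutes with $J$, and so does every $\Psi_V$.

Let us prove that $U:=\hat\nabla\Psi$ vanishes. Each $\hat\nabla_V\Psi$ is $J$-pure, and
\[(\hat\nabla_V\Psi)_W-(\hat\nabla_W\Psi)_V=[\hat R(V,W),\hat h].\]
The cone is K\"ahler, so $\hat R(JV,W)+\hat R(V,JW)=0$, and Lemma \ref{shift} applies with $F=J$. Consequently, for complex eigenvectors $V,W_1,W_2,W_3$ of $J$, the value $U(V;W_1,W_2,W_3)$ is zero unless the $W_i$ have one type and $V$ has the opposite type. In this remaining case three of the four terms in the alternation of $U$ vanish, and
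\[U(V;W_1,W_2,W_3)=d\Psi(V,W_1,W_2,W_3)=0 .\]
Thus $\Psi$ is parallel. Differentiating $\hat h^2=0$ twice, we now get $\Psi_V\Psi_W+\Psi_W\Psi_V=0$. Replace $V$ by $JV$ and use $\Psi_{JV}=\Psi_VJ=-J\Psi_V$. The result is $J(\Psi_W\Psi_V-\Psi_V\Psi_W)=0$. Hence $\Psi_V\Psi_W=0$, and $\Psi$ is isotropic.

Conversely, let $\Psi$ be a parallel isotropic $3$-form on the cone of a Sasakian structure $(\phi_0,\xi,\eta,g)$, and put $H=\Psi_E$. Then $\hat\nabla_VH=\Psi_V$, so $H$ is Killing. Moreover $HE=0$ and $\Lie_EH=\hat\nabla_EH=H$. It follows that $H=\hat h$ for a unique Killing endomorphism $h$ on $M$, and that $\Psi=\frac13d(r^3\omega_h)$. By \eqref{isotropic} we have $H\xi=-HJE=JHE=0$, $h\phi_0=-\phi_0h$ and $h^2=0$. So $\phi:=\phi_0+h$ is skew-symmetric, with $\phi\xi=0$ and $\phi^2=-\pi$. It satisfies \eqref{main} because $h$ is Killing. Finally $\nabla\xi=-\phi_0=-\phi+h$, which shows that the two constructions are inverse to each other. The last assertion follows from Proposition \ref{Aparallel}.
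\end{proof}

\begin{corollary}\label{support}
Let $M$ be a non-Sasakian nearly Sasakian manifold of signature $(2p+1,2q)$ with $\mu=0$. Then the support $L$ of $\Psi$ is a parallel, totally isotropic complex subbundle of $T\hat M$, of complex rank at least $3$. In particular, $p\geq2$, $q\geq3$ and $\dim M\geq11$.
\end{corollary}
\begin{proof}
As $\Psi$ is parallel and non-zero, so is $L$. By \eqref{isotropic} it is $J$-invariant and totally isotropic. Its complex rank $m$ is estimated as in \cite{CoSc}. Namely, $L^\perp=\{V:\Psi_V=0\}$, so $\Psi$ is the real part of a non-zero complex $3$-form on $T\hat M/L^\perp$. This bundle has complex rank $m$, whence $m\geq3$. Since $\hat g$ has signature $(2p+2,2q)$, we also have $m\leq\min(p+1,q)$.
\end{proof}

We now show that every signature allowed by Corollary \ref{support} occurs.

\begin{example}\label{examples}
Let $p\geq2$, $q\geq3$ and $n=p+q$. Choose signs $\varepsilon_1,\dots,\varepsilon_{n-5}$, of which $p-2$ are positive and $q-3$ are negative. On $\C^3\times\C^3\times\C^{n-5}$, with coordinates $(z,v,w)$, consider the Hermitian form
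\[\rho=\sum_{j=1}^3(z_j\bar v_j+v_j\bar z_j)+\sum_{l=1}^{n-5}\varepsilon_l|w_l|^2\]
of signature $(p+1,q)$. The pseudo-sphere $M=\{\rho=1\}$ is a Sasakian manifold of signature $(2p+1,2q)$, with flat cone $\{\rho>0\}$. It is geodesically complete and diffeomorphic to $S^{2p+1}\times\R^{2q}$. The form
\[\Psi=\mathrm{Re}\,(dz_1\wedge dz_2\wedge dz_3)\]
is parallel and of type $(3,0)+(0,3)$. Its support is the totally isotropic space of $v$-directions. By Theorem \ref{correspondence}, $\phi=\phi_0+\Psi_E|_{TM}$ defines a non-Sasakian nearly Sasakian structure on $M$.

One can deform this example by an arbitrary positive function $F$ on $\C P^2$. On $\{z\neq0\}$ put
\[\rho_F=\sum_j(z_j\bar v_j+v_j\bar z_j)+F([z])\sum_l\varepsilon_l|w_l|^2 .\]
The complex Hessian of $\rho_F$ has determinant $\pm F^{n-5}$, and it defines a K\"ahler metric $\hat g$ of the same signature as before. Since $\rho_F(\lambda\,\cdot)=|\lambda|^2\rho_F$ for $\lambda\in\C^*$, the Euler field satisfies $\hat g(E,\cdot)=\frac12d\rho_F$ and $\Lie_E\hat g=2\hat g$. So $\{\rho_F>0\}$ is the cone over $\{\rho_F=1\}$. Translations in $v$ are isometries, and the $1$-forms dual to their generators are constant combinations of the $dz_j$ and $d\bar z_j$. Being closed and Killing, these $1$-forms are parallel. Hence $\Psi$ is again parallel and isotropic. If $n>5$ and $F$ is not constant, then $\partial\bar\partial\log F^{n-5}\not\equiv0$, so the cone is not Ricci-flat. Thus from dimension $13$ on there are non-Sasakian nearly Sasakian manifolds which are not Einstein.
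\end{example}

\begin{remark}
In dimension $11$, on the contrary, every non-Sasakian nearly Sasakian manifold is Einstein. Indeed, $L=L^\perp$ has complex rank $3$. Each $\hat R(V,W)$ preserves $L$, and it has complex trace zero on $T\hat M/L$ because it annihilates $\Psi$. Since $L$ is the conjugate dual of $T\hat M/L$, the trace on $L$ is zero too. So the Ricci form of the cone vanishes, and $\Ric=10g$.
\end{remark}

\section{Compact nearly Sasakian manifolds}\label{compactsection}

In this section we show that the non-Sasakian structures of Theorem \ref{correspondence} cannot exist on a compact manifold. The argument adapts to the cone connection the classical homotopy invariance of Cauchy--Fantappi\`e integrals \cite{Le}. It does not require geodesic completeness, which may fail for indefinite metrics on compact manifolds.

\begin{theorem}\label{compact}
A compact nearly Sasakian manifold of any signature and of dimension different from $5$ is Sasakian.
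\end{theorem}
\begin{proof}
By Theorem \ref{scalar} we have $\mu=0$. So $\eta\wedge(d\eta)^n$ is a volume form, and we use it to orient $M$. Suppose that $M$ is not Sasakian. Let $\mathcal V$ be the restriction of $(T\hat M,J)$ to $M=\{r=1\}$. It is a complex vector bundle of rank $n+1$ with the connection $\hat\nabla$. By Corollary \ref{support} it contains a non-zero parallel complex subbundle $L$. Since $L$ is totally isotropic and $\hat g(E,E)=1$, the section $E$ lies nowhere in $L$. Using a partition of unity, choose a section $\beta_1$ of the complex dual $\mathcal V^*$ with
\[\beta_1(E)=1,\qquad\beta_1|_L=0 .\]
By \eqref{J}, $\beta_0:=dr-i\eta$ is also a section of $\mathcal V^*$ with $\beta_0(E)=1$.

Pull $\mathcal V$, $\hat\nabla$ and $E$ back to $M\times[0,1]$, with coordinate $s$ on the second factor. Put $\beta=(1-s)\beta_0+s\beta_1$ and consider the complex $1$-form $\theta=\beta(\hat\nabla E)$. At a given point choose a basis $v_0,\dots,v_n$ of the fibre with $v_0=E$ and $v_1,\dots,v_n\in\ker\beta$. Write $\hat\nabla E=\sum_ja^j\otimes v_j$ and $b_j=(\hat\nabla\beta)(v_j)$. As the curvature annihilates $E$, we have $d\theta=\sum_{j=0}^nb_j\wedge a^j$. Differentiating $\beta(E)=1$ gives $b_0=-a^0$, so that
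\begin{equation}\label{dtheta}
d\theta=\sum_{j=1}^nb_j\wedge a^j .
\end{equation}
Hence $(d\theta)^{n+1}=0$, and $\theta\wedge(d\theta)^n$ is closed. By Stokes' theorem, its integrals over $M\times\{0\}$ and $M\times\{1\}$ are equal.

On $M\times\{0\}$ we have $\theta=-i\eta$, so the first integral is $(-i)^{n+1}\int_M\eta\wedge(d\eta)^n\neq0$. At a point of $M\times\{1\}$ we can choose $v_n\in L$. Since $L$ is parallel and $\beta_1|_L=0$, the form $b_n$ vanishes on vectors tangent to $M\times\{1\}$. By \eqref{dtheta}, $(d\theta)^n$ restricts to zero there. So the second integral is zero, a contradiction.
\end{proof}

\section{Five-dimensional nearly Sasakian manifolds}\label{five}

By Corollary \ref{support}, a non-Sasakian nearly Sasakian $5$-manifold has $\mu\neq0$. Given a real number $\mu\neq0$, we define a \emph{$\mu$-structure} on a $5$-manifold to be an almost contact metric structure together with a skew-symmetric endomorphism $h$ of $\D$ such that $h\phi=-\phi h$ and $h^2=\mu\pi$. As before, we put $k=\phi h$ and $A=h-\phi$. Then \eqref{algebra} holds, and
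\begin{equation}\label{kA}
k^2=\mu\pi,\qquad kA=-Ak=\mu\phi-h .
\end{equation}
For $\mu<0$ the metric is definite on $\D$ and we have an $SU(2)$-structure. For $\mu>0$ it has signature $(2,2)$ on $\D$ and we have an $SU(1,1)$-structure. In both cases $\omega_\phi$, $\omega_h$, $\omega_k$ span the bundle $\Lambda^+$ of self-dual $2$-forms on $\D$, for a suitable orientation. For positive definite $g$ the next theorem is due to \cite{CD} and, as regards the Ricci tensor, to \cite{Ol2}.

\begin{theorem}\label{system}
A $\mu$-structure is nearly Sasakian with $\nabla\xi=-\phi+h$ if and only if
\begin{equation}\label{equations}
d\eta=2(\omega_h-\omega_\phi),\qquad d\omega_\phi=3\eta\wedge\omega_k,\qquad d\omega_k=3\eta\wedge(\mu\omega_\phi-\omega_h).
\end{equation}
In this case $\Ric=4(1-\mu)g$.
\end{theorem}
\begin{proof}
Suppose that the structure is nearly Sasakian with $\nabla\xi=A$. Then $\tau=0$, and the first two equations follow from Lemma \ref{basic} and \eqref{dphi}. The Killing endomorphism $k=\phi A-\pi$ satisfies $\bar\nabla_Xk=0$ for $X\in\D$, and $\nabla_\xi k=kA$. Hence $d\omega_k=3\eta\wedge\omega_{kA}$, which is the third equation.

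Conversely, assume \eqref{equations}. Then $\Lie_\xi\eta=0$, so $\Lie_\xi g=g(S\cdot,\cdot)$ for an endomorphism $S$ of $\D$. We have $d\omega_h=d\omega_\phi$, $[\phi,A]=[h,A]=2k$ and $[k,A]=2(\mu\phi-h)$. So Cartan's formula for $\Lie_\xi\omega_F$ gives
\[SF=\tfrac32[F,A]-\Lie_\xi F\qquad\text{for }F=\phi,h,k .\]
The right-hand side is a derivation in $F$. Applying it to $k=\phi h$ we get $\phi Sh=0$, whence $S=0$. Thus $\xi$ is Killing, $\nabla\xi=A$ by the first equation, and $\nabla_\xi\phi=\Lie_\xi\phi-[\phi,A]=k$.

Next we show that $\bar\nabla_X\phi=0$ for $X\in\D$; this is a version of Hitchin's lemma \cite{Hi}. On $\D\otimes\C$ the endomorphisms $I_1=\phi$, $I_2=h/\sqrt{-\mu}$, $I_3=I_1I_2$ satisfy the quaternionic relations. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. Since $\bar\nabla$ is metric and preserves $\Lambda^+$, there are complex $1$-forms $\theta_i$ on $\D$ such that
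\[\bar\nabla_X\omega_{I_i}=\theta_l(X)\omega_{I_j}-\theta_j(X)\omega_{I_l},\qquad X\in\D.\]
By \eqref{equations} each $d\omega_{I_i}$ vanishes on $\D$, so $\theta_l\wedge\omega_{I_j}=\theta_j\wedge\omega_{I_l}$. The Hodge star turns this into $\theta_l\circ I_j=\theta_j\circ I_l$. Composing with $I_i$ gives $\theta_j\circ I_j=-\theta_l\circ I_l$. The three forms $\theta_i\circ I_i$ are pairwise opposite, hence zero, as claimed.

Now for $X\in\D$ we have $(\nabla_X\phi)\xi=-\phi AX=-X-kX$. Therefore
\[(\nabla_X\phi)X=g(X,X)\xi,\qquad(\nabla_X\phi)\xi+(\nabla_\xi\phi)X=-X,\qquad(\nabla_\xi\phi)\xi=0,\]
and these three identities are equivalent to \eqref{main}.

It remains to compute the Ricci tensor. Let $X,Y\in\D$. By \eqref{ricci} with $\tau=0$, and since $[A,\phi]=-2k$, the endomorphism $\bar R(X,Y)+3\omega_A(X,Y)A$ commutes with $\phi$ and $A$. So it commutes with $h$ and $k$ as well, and is anti-self-dual. Since $\omega_A\in\Lambda^+$, the curvature operator of a local leaf space preserves $\Lambda^+$ and $\Lambda^-$. On $\Lambda^+$ it is $3\langle\omega_A,\cdot\rangle\omega_A$, with trace $-\frac32\tr(A^2)=6(1-\mu)$. By the standard decomposition of the curvature in dimension four (see \cite[Chapter 1]{Be}), the leaf space is Einstein and its scalar curvature is four times this trace. Its Ricci tensor is thus $6(1-\mu)g$, and O'Neill's formula \cite[Chapter 9]{Be} gives
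\[\Ric(X,Y)=6(1-\mu)g(X,Y)-2g(AX,AY)=4(1-\mu)g(X,Y).\]
Finally, \eqref{nablaA} gives $R(X,Y)\xi=(1-\mu)(\eta(Y)X-\eta(X)Y)$ for arbitrary $X,Y$, whence $\Ric(\cdot,\xi)=4(1-\mu)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The identity $h^2=\mu\pi$ and a) follow from Theorems \ref{scalar} and \ref{system}. Parts b) and c) are Theorems \ref{correspondence} and \ref{compact}. The last assertion follows from a), Corollary \ref{support} and Example \ref{examples}.
\end{proof}

For $\mu\neq1$ the system \eqref{equations} can be normalized. Put
\[\varepsilon=\operatorname{sign}\mu,\qquad\delta=\operatorname{sign}(1-\mu),\qquad\kappa=\sqrt{|1-\mu|}.\]
Consider the following data on a $5$-manifold: a metric $\tilde g$, a vector field $\tilde\xi$ with $\tilde g(\tilde\xi,\tilde\xi)=1$ and dual form $\tilde\eta$, and anticommuting skew-symmetric endomorphisms $\tilde\phi_1,\tilde\phi_3$ of $\ker(\tilde\eta)$ with $\tilde\phi_1^2=\varepsilon I$ and $\tilde\phi_3^2=-\delta I$. Set $\tilde\phi_2=\tilde\phi_3\tilde\phi_1$ and $\tilde\omega_i=\tilde g(\tilde\phi_i\cdot,\cdot)$, and require that
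\begin{equation}\label{SE}
d\tilde\eta=-2\tilde\omega_3,\qquad d\tilde\omega_1=3\tilde\eta\wedge\tilde\omega_2,\qquad d\tilde\omega_2=-3\delta\,\tilde\eta\wedge\tilde\omega_1 .
\end{equation}
For $\delta=1$ these are the \emph{Sasaki-Einstein} equations of \cite{CS}, in arbitrary signature. For $\delta=-1$ we call them the \emph{para-Sasaki-Einstein} equations.

\begin{corollary}\label{deformation}
For fixed $\mu\neq0,1$, nearly Sasakian structures with $h^2=\mu\pi$ correspond bijectively to solutions of \eqref{SE}, through
\[\tilde g=\kappa^2g,\qquad\tilde\eta=\kappa\eta,\qquad\tilde\phi_1=\frac{1}{\sqrt{|\mu|}}\,\phi h,\qquad\tilde\phi_3=\frac1\kappa(\phi-h).\]
\end{corollary}
\begin{proof}
A $\mu$-structure gives anticommuting skew-symmetric endomorphisms $A,k$ of $\D$ with $A^2=(\mu-1)\pi$ and $k^2=\mu\pi$. By \eqref{kA} it is recovered as
\[\phi=\frac{A+kA}{\mu-1},\qquad h=A+\phi .\]
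Conversely, for any such pair $A,k$ these formulas give $\phi^2=-\pi$, $\phi A=\pi+k$ and $A\phi=\pi-k$, so they define a $\mu$-structure with $\phi h=k$. In terms of $A$ and $k$, the system \eqref{equations} is equivalent to
\[d\eta=2\omega_A,\qquad d\omega_k=3\eta\wedge\omega_{kA},\qquad d\omega_{kA}=3(\mu-1)\eta\wedge\omega_k .\]
Substituting $A=-\kappa\tilde\phi_3$, $k=\sqrt{|\mu|}\,\tilde\phi_1$ and $kA=\kappa\sqrt{|\mu|}\,\tilde\phi_2$, we obtain \eqref{SE}.
\end{proof}

The names are justified by \eqref{nablaA} and Theorem \ref{system}, which give
\[(\nabla_X\tilde\phi_3)Y=\delta\big(\tilde g(X,Y)\tilde\xi-\tilde\eta(Y)X\big),\qquad \Ric=4\delta\tilde g.\]

\begin{example}
The Sasakian quadric $|z_1|^2\pm|z_2|^2\pm|z_3|^2=1$ in $\C^3$, with $\tilde\omega_1+i\tilde\omega_2=E\lrcorner\,(dz_1\wedge dz_2\wedge dz_3)$, solves \eqref{SE} for $\delta=1$. Here $\varepsilon=-1$ if the two signs agree, and $\varepsilon=1$ otherwise. For $\delta=-1$, take the quadric $\sum x_jy_j=1$ in $\R^3\times\R^3$ with $\tilde g=-\frac12\sum dx_j\odot dy_j$, $\tilde\eta=\sum y_jdx_j$ and
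\[\tilde\omega_2+\tilde\omega_1=E\lrcorner\,(dx_1\wedge dx_2\wedge dx_3),\qquad\tilde\omega_2-\tilde\omega_1=E\lrcorner\,(dy_1\wedge dy_2\wedge dy_3).\]
In both cases $E$ is the Euler field. Hence every $\mu\neq0,1$ occurs.
\end{example}

For $\mu=1$ the deformation breaks down. By Theorem \ref{system} and Corollary \ref{contact}, the metric is then Ricci-flat and $\eta$ is not a contact form. We reduce this case to a variant of Pleba\'nski's second heavenly equation \cite{Pl}.

\begin{theorem}\label{heavenly}
Let $f(x,y,u,v)$ be a solution of
\begin{equation}\label{pde}
f_{xv}-f_{yu}+f_{uu}f_{vv}-f_{uv}^2+\tfrac32x^2f_{uu}=0 .
\end{equation}
In the coordinates $(t,x,y,u,v)$ put $\eta=dt+2x\,dy$, $e^1=dx$, $e^2=dy$ and
\[e^3=du+(f_{uv}-\tfrac32t)dx+(f_{vv}+\tfrac32x^2)dy,\qquad e^4=dv-f_{uu}dx-(f_{uv}+\tfrac32t)dy .\]
Then
\begin{equation}\label{frame}
g=\eta\otimes\eta+e^1\odot e^4-e^2\odot e^3,\qquad\omega_\phi=-\tfrac12e^1\wedge e^2-2e^3\wedge e^4
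\end{equation}
define a nearly Sasakian structure with $\mu=1$. Every nearly Sasakian structure with $\mu=1$ is locally of this form.
\end{theorem}
\begin{proof}
For a $\mu$-structure with $\mu=1$, the $\pm1$-eigenbundles $\D_\pm$ of $k$ are totally isotropic of rank two, and $\phi$ exchanges them. The operator $A=-\phi(\pi+k)$ equals $-2\phi$ on $\D_+$ and vanishes on $\D_-$. So $\omega_A$ is decomposable and nowhere zero. Given any local factorization $\omega_A=e^1\wedge e^2$, let $X_1,X_2$ be the dual frame of $\D_+$, and put $X_3=2\phi X_1$, $X_4=2\phi X_2$. In the coframe $(\eta,e^1,\dots,e^4)$ dual to $(\xi,X_1,\dots,X_4)$ we have \eqref{frame} and
\[\omega_A=e^1\wedge e^2,\qquad\omega_k=e^1\wedge e^4+e^3\wedge e^2 .\]
Conversely, these formulas define a $\mu$-structure with $\mu=1$ from any coframe. The system \eqref{equations} becomes
\begin{equation}\label{muone}
d\eta=2e^1\wedge e^2,\qquad d\omega_k=-3\eta\wedge e^1\wedge e^2,\qquad d(e^3\wedge e^4)=-\tfrac32\eta\wedge\omega_k .
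\end{equation}

Assume \eqref{muone}. As $\omega_A$ is closed, we may take $e^1=dx$ and $e^2=dy$ for local functions $x,y$. Then $\eta=dt+2x\,dy$ for a function $t$. The form $\omega_k+3t\,dx\wedge dy$ is closed and its kernel is spanned by $\xi$, so it is a symplectic form on the local leaf space. Its product with $dx\wedge dy$ is zero, which means that $x$ and $y$ are in involution. By the Carath\'eodory--Jacobi--Lie theorem they extend to Darboux coordinates:
\[\omega_k+3t\,dx\wedge dy=dx\wedge dv+du\wedge dy .\]
Put $e^3_0=du-\frac32t\,dx+\frac32x^2dy$ and $e^4_0=dv-\frac32t\,dy$. Then $\omega_k=dx\wedge e_0^4+e_0^3\wedge dy$ and
\begin{equation}\label{nil}
de^3_0=-\tfrac32\eta\wedge dx,\qquad de^4_0=-\tfrac32\eta\wedge dy,
\end{equation}
so that $d(e^3_0\wedge e^4_0)=-\frac32\eta\wedge\omega_k$. Comparing the two expressions for $\omega_k$, Cartan's lemma gives functions $a,b,c$ with
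\[e^3=e^3_0+a\,dx+b\,dy,\qquad e^4=e^4_0-c\,dx-a\,dy .\]
For any coframe of this form the first two equations in \eqref{muone} hold. The third one says that $\gamma:=e^3\wedge e^4-e^3_0\wedge e^4_0$ is closed. Explicitly,
\[\gamma=dx\wedge(c\,du+a\,dv)+dy\wedge(a\,du+b\,dv)+(bc-a^2+\tfrac32x^2c)\,dx\wedge dy .\]
If $d\gamma=0$, then $a,b,c$ do not depend on $t$, and $c_v=a_u$, $a_v=b_u$. So locally $c=f_{uu}$, $a=f_{uv}$, $b=f_{vv}$ for a function $f(x,y,u,v)$. For such $a,b,c$ we have
\[\gamma=dx\wedge df_u+dy\wedge df_v+H\,dx\wedge dy,\]
where $H$ is the left-hand side of \eqref{pde}. This form is closed if and only if $H$ depends only on $x$ and $y$. In that case we subtract $v\int H\,dx$ from $f$, which does not change $a,b,c$ and makes $H=0$. This proves both assertions.
\end{proof}

\begin{example}
Take $f=0$. By \eqref{nil} the coframe satisfies
\[de^1=de^2=0,\qquad d\eta=2e^1\wedge e^2,\qquad de^3=-\tfrac32\eta\wedge e^1,\qquad de^4=-\tfrac32\eta\wedge e^2 .\]
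These are the structure equations of the free $3$-step nilpotent Lie algebra on two generators. So \eqref{frame} defines a left-invariant nearly Sasakian structure on the corresponding simply connected Lie group $G$. The structure constants are rational, hence $G$ has a cocompact lattice $\Gamma$ by Malcev's criterion \cite{Ma}. The nilmanifold $\Gamma\backslash G$ is a compact nearly Sasakian manifold of signature $(3,2)$ on which $\eta\wedge(d\eta)^2=0$. Thus the exception in Corollary \ref{contact} occurs even among compact manifolds.
\end{example}

\section{Hypersurfaces of nearly K\"ahler manifolds}

A hypersurface of an almost Hermitian manifold $(N,J,g')$ with spacelike unit normal $\nu$ inherits an almost contact metric structure from the equations $JX=\phi X+\eta(X)\nu$ and $J\nu=-\xi$. In \cite{BSY} nearly Sasakian structures were obtained in this way, with $N$ nearly K\"ahler and second fundamental form $-g\,\nu$. Theorem \ref{scalar} implies that there are no others. For Riemannian $5$-manifolds the ambient space below is, up to scale, the sine-cone of \cite{FISU} (see also \cite{CD}).

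\begin{theorem}
Every nearly Sasakian structure is induced on a hypersurface of a nearly K\"ahler manifold with second fundamental form $-g\,\nu$.
\end{theorem}
\begin{proof}
Let $s(t)$ solve $s''=\mu s$ with $s(0)=0$ and $s'(0)=1$. Put $f=s+s'$, so that $fs'-f's=(s')^2-\mu s^2=1$. Define
\[\phi_t:=s'\phi+sh=f\phi+sA .\]
From $h^2=\mu\pi$, \eqref{main} and \eqref{nablaA} we get
\[\phi_t^2=-\pi,\qquad(\nabla_X\phi_t)X=f'\big(g(X,X)\xi-\eta(X)X\big),\qquad f\phi_t'-f'\phi_t=A .\]
Let $N$ be the product of $M$ with an open interval around $0$ on which $f>0$. Consider on $N$ the almost Hermitian structure
\[g'=dt^2+f^2g,\qquad JX=\phi_tX+f\eta(X)\partial_t,\qquad J\partial_t=-\xi/f .\]
For $X,Y\in\mathfrak X(M)$, the Levi-Civita connection of $g'$ satisfies $\nabla'_XY=\nabla_XY-ff'g(X,Y)\partial_t$ and $\nabla'_X\partial_t=\nabla'_{\partial_t}X=(f'/f)X$, while $\nabla'_{\partial_t}\partial_t=0$. Hence $(\nabla'_{\partial_t}J)\partial_t=0$ and
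\begin{gather*}
(\nabla'_XJ)X=(\nabla_X\phi_t)X-f'\big(g(X,X)\xi-\eta(X)X\big)=0,\\
(\nabla'_{\partial_t}J)X+(\nabla'_XJ)\partial_t=\phi'_tX-\frac1f(AX+f'\phi_tX)=0 .
\end{gather*}
So $N$ is nearly K\"ahler. Since $f(0)=f'(0)=1$, the hypersurface $t=0$ with normal $\nu=\partial_t$ has second fundamental form $-g\,\nu$, and its induced structure is $(\phi,\xi,\eta,g)$.
\end{proof}

\end{document}
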